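# The exact capacity per unit-energy of Gaussian many-access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravi and Koch proved that the capacity per unit-energy of the Gaussian multiple-access channel with blocklength $n$ and $k_n$ users equals the single-user value if $k_n=o(n/\log n)$, and is zero if $k_n=\omega(n/\log n)$. In the critical regime $k_n=\Theta(n/\log n)$, they showed that it lies strictly between these values. We determine it exactly for every sequence $k_n\to\infty$. We also find the sharp rate of convergence on both sides of the transition, and the exact capacity in the critical regime with random user activity.

## 1. Introduction

### Model

We use nats and unit noise variance. For noise variance $N_0/2$, multiply all rates per unit-energy by $2(\log e)/N_0$.

There are $k$ users with independent messages $W_i$, uniform on $\{1,\dots,M\}$, where $M\ge2$. The receiver observes
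$$Y=\sum_i x_i(W_i)+Z,\qquad Z\sim\mathcal N(0,I_n),\qquad \|x_i(w)\|^2\le E .$$
An error occurs unless the whole vector $W$ is recovered. Let $R^*(n,k,\varepsilon)$ be the supremum of $(\ln M)/E$ over codes with error probability at most $\varepsilon$. The $\varepsilon$-capacity and the capacity per unit-energy of [1,2] are
$$\dot C_\varepsilon=\liminf_{n\to\infty}R^*(n,k_n,\varepsilon),\qquad \dot C=\inf_{0<\varepsilon<1}\dot C_\varepsilon .$$
The single-user capacity per unit-energy is $1/2$.

In the *random-access* model [2,3] there are $\ell$ users, each active independently with probability $k/\ell$. An inactive user has message $0$ and sends $x_i(0)=0$. The receiver must again recover all of $W$, and the capacities are defined in the same way.

### Best previous results

Ravi and Koch [1] proved that $\dot C=1/2$ if $k_n=o(n/\ln n)$, and that $\dot C=0$ if $k_n=\omega(n/\ln n)$. Their later paper [2] adds the following.

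- If $k_n=\Theta(n/\ln n)$, then $0<\dot C<1/2$.
- For random access, the same trichotomy holds according as $k_n\ln\ell_n$ is sublinear, superlinear or linear in $n$.
- There is a strong converse for an unbounded number of always-active users.

To my knowledge, the critical value has not been determined in either model. Chen, Chen and Guo [3] fix the power per user, and Polyanskiy [4] uses the per-user error probability, so those works treat different problems.

### New results

Put $C(P)=\frac12\ln(1+P)$ and $g(P)=C(P)/P$. The infinite-bandwidth reliability function is
$$j(R)=\max_{0\le\rho\le1}\rho\Big(\frac1{2(1+\rho)}-R\Big)=\begin{cases}\frac14-R,&0\le R\le\frac18,\\[2pt] \big(\sqrt{1/2}-\sqrt R\big)^2,&\frac18\le R\le\frac12,\\[2pt] 0,&R\ge\frac12.\end{cases}$$
The function $P\mapsto P\,j(g(P))$ increases continuously from $0$ to $\infty$. For $\beta>0$, define $P(\beta)$ and $\Gamma(\beta)$ by
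$$P(\beta)\,j\big(g(P(\beta))\big)=\beta,\qquad \Gamma(\beta)=g(P(\beta)).$$
Set $\Gamma(0)=1/2$ and $\Gamma(\infty)=0$. Write $\beta_n=(k_n\ln k_n)/n$ and $P_n=P(\beta_n)$.

**Theorem 1.** Let $k_n\to\infty$ and $k_n=o(n\ln\ln n)$. For every $\varepsilon\in(0,1)$, every $s>1$ and all large $n$,
$$g(sP_n)\le R^*(n,k_n,\varepsilon)\le g(P_n/s).$$

**Corollary 2.** Fix $\varepsilon\in(0,1)$ and let $k_n\to\infty$.

(a) With no restriction on the growth of $k_n$,
$$\dot C=\dot C_\varepsilon=\Gamma\Big(\limsup_{n\to\infty}\frac{k_n\ln k_n}{n}\Big).$$

(b) If $\beta_n\to0$, then $\frac12-R^*(n,k_n,\varepsilon)\sim(\beta_n/2)^{1/3}$.

(c) If $\beta_n\to\infty$ and $k_n=o(n\ln\ln n)$, then $R^*(n,k_n,\varepsilon)\sim(\ln\beta_n)/(8\beta_n)$.

The two endpoint values in (a) are the main result of [1]. For $k_n\sim n/\ln n$, part (a) gives $\dot C\approx0.265\,(\log e)/N_0$ in the original units. For $k_n=n$, part (c) gives $R^*\sim(\ln\ln n)/(8\ln n)$.

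**Theorem 3 (random access).** Let $k=k_n\to\infty$ and $\ell=\ell_n$. Suppose that
$$\frac kn\ln k\to\beta_1,\qquad \frac kn\ln\frac\ell k\to\beta_2,\qquad \frac kn\ln(1+\ell-k)\to\beta_3,$$
with $0<\beta_1+\beta_2<\infty$. Then, for every $\varepsilon\in(0,1)$, $\dot C=\dot C_\varepsilon$ is the supremum of $r/P$ over $r,P>0$ satisfying
$$r+\beta_2\le C(P),\qquad P\,j(r/P)\ge\beta_1,\qquad \sqrt{P/2}\ge\sqrt{r+\beta_3}+\sqrt{\beta_1}.\tag{1}$$

The formula for $\Gamma$ balances two constraints on the rate $R=(\ln M)/E$ and the total power $P=kE/n$. The sum rate requires $R\le g(P)$. Making each user's error probability $O(1/k)$ requires $E\,j(R)\ge\ln k$ to first order.

The main obstacle is to show that the second constraint is necessary, since correlated codebooks might make the users' error events overlap. Lemma 4 shows that this never helps.

### Conventions and standard tools

We write $m=\ln M$. The standard Gaussian density, measure and tail function are $\varphi$, $\gamma$ and $Q$. Constants in $\lesssim$ and $\asymp$ depend only on fixed parameters such as $\varepsilon$ and $s$. We use $Q^{-1}(u)=\sqrt{2\ln(1/u)}-o(1)$ as $u\to0$, and three standard inequalities.

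The Neyman–Pearson lemma gives
$$\gamma(D)\le u\quad\Longrightarrow\quad \Pr(x+Z\notin D)\ge Q\big(\|x\|-Q^{-1}(u)\big).\tag{2}$$

For $0<\zeta\le1$,
$$\Pr\big(\big|\|Z\|^2-n\big|>\zeta n\big)\le2e^{-n\zeta^2/8}.\tag{3}$$

Finally, let $p$ be the law of $W$, let $q$ be a positive probability density, and put $\iota=\ln(\varphi(Z)/q(Y))$. The Verdú–Han argument [5] gives, for every decoder and every $a$,
$$\Pr(\text{correct})\le\Pr\big(-\ln p(W)-\iota\le a\big)+e^{-a}.\tag{4}$$
Indeed, outside the event on the right we have $p(W)\varphi(Z)<e^{-a}q(Y)$, and the decoding regions are disjoint.

## 2. Three converse lemmas

### A product inequality

Let $P_c(W\mid Y)$ be the largest probability of guessing $W$ from $Y$.

**Lemma 4.** For independent, finitely valued $W_i$ with arbitrary laws, and for arbitrary codebooks,
$$P_c\Big(W\,\Big|\,\sum_i x_i(W_i)+Z\Big)\le\prod_iP_c\big(W_i\mid x_i(W_i)+Z\big).$$

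For uniform laws, this says that the Wills functional of finite sets is submultiplicative under Minkowski sums. Mourtada [6] proves a Slepian-type comparison for that functional and studies its behaviour under sums. The proof below adapts that interpolation method and allows nonuniform laws. I claim no priority for the inequality itself.

*Proof.* By induction it suffices to treat two users, with codewords $a_u,b_v$ and positive probabilities $p_u,q_v$. For $t\in[0,1]$, let $Z_1,Z_2$ be jointly Gaussian standard vectors with $\mathbb EZ_1Z_2^{\mathsf T}=tI$. Put
$$H_{uv}=\ln(p_uq_v)+\langle Z_1,a_u\rangle+\langle Z_2,b_v\rangle-\tfrac12\|a_u\|^2-\tfrac12\|b_v\|^2-t\langle a_u,b_v\rangle .$$
At $t=1$,
$$\mathbb Ee^{\max H}=\int\max_{u,v}p_uq_v\,\varphi(y-a_u-b_v)\,dy,$$
which is the left side of the lemma. At $t=0$, the same expectation factors into the right side.

Write $\omega=(u,v)$. For $\lambda>1$, let $f(h)=(\sum_\omega e^{\lambda h_\omega})^{1/\lambda}$ and $\pi_\omega=e^{\lambda h_\omega}/f(h)^\lambda$. Then
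$$\partial_\omega f=f\pi_\omega,\qquad \partial_\omega\partial_{\omega'}f=f\big(\lambda\pi_\omega1_{\omega=\omega'}+(1-\lambda)\pi_\omega\pi_{\omega'}\big).$$
The covariance of $H$ has $t$-derivative $K'_{\omega\omega'}=\langle a_u,b_{v'}\rangle+\langle a_{u'},b_v\rangle$. The mean of $H_\omega$ has derivative $-K'_{\omega\omega}/2$. Since $f$ and its derivatives grow at most exponentially, Gaussian integration by parts gives
$$\begin{aligned}\frac d{dt}\mathbb Ef(H)&=\frac12\,\mathbb E\Big[\sum_{\omega,\omega'}K'_{\omega\omega'}\partial_\omega\partial_{\omega'}f-\sum_\omega K'_{\omega\omega}\partial_\omega f\Big]\\&=\frac{\lambda-1}2\,\mathbb E\Big[f\sum_{u,v,u',v'}\pi_{uv}\pi_{u'v'}D\Big],\end{aligned}$$
where $D=\langle a_u-a_{u'},b_v-b_{v'}\rangle$.

Now $H_{uv}+H_{u'v'}-H_{uv'}-H_{u'v}=-tD$, so $\pi_{uv}\pi_{u'v'}=e^{-\lambda tD}\pi_{uv'}\pi_{u'v}$. Also, exchanging $v$ and $v'$ changes the sign of $D$. Hence
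$$2\sum\pi_{uv}\pi_{u'v'}D=\sum\pi_{uv'}\pi_{u'v}\,D\,(e^{-\lambda tD}-1)\le0 .$$
Thus $\mathbb Ef(H)$ is nonincreasing in $t$. Let $\lambda\to\infty$ and use dominated convergence. ∎

In particular, suppose the joint error probability is at most $\varepsilon$. Then the optimal single-user error probabilities $\varepsilon_i$ satisfy
$$\sum_i\varepsilon_i\le A_0:=\ln\frac1{1-\varepsilon}.\tag{5}$$

### A single-user bound

We need the classical infinite-bandwidth bound uniformly in the rate. The proof is the list-decoding argument of Shannon, Gallager and Berlekamp [7].

**Lemma 5.** Consider a single-user code, in any dimension, with $M\ge2$ equiprobable messages, energy at most $E$ and error probability $\varepsilon_1$.

(a) $\varepsilon_1\ge(2/M)\,Q(\sqrt E)$.

(b) For each $\eta>0$ there are constants $M_\eta,A_\eta$ such that $M\ge M_\eta$ implies
$$\ln(1/\varepsilon_1)\le(1+\eta)E\,j(m/E)+A_\eta .$$

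*Proof.* The error probabilities of two codewords at distance $d$ sum to at least $2Q(d/2)$. This proves (a).

For (b), fix an integer $L\ge1$ with $(1+1/L)^2\le1+\eta$. Put $E_1=\min(E,8m)$ and $\lambda=E_1/E$. Realize the output as $\sqrt\lambda\,Y'+\sqrt{1-\lambda}\,Y''$, where
$$Y'=\sqrt\lambda\,x(W)+Z',\qquad Y''=\sqrt{1-\lambda}\,x(W)+Z''$$
have independent standard noises. Let
$$\delta=Q\Big(\sqrt{(E-E_1)(1+1/L)/2}\Big).$$
Let $D_w$ be the set of $y'$ for which the error probability given $W=w$ and $Y'=y'$ is less than $\delta$.

Among any $L+1$ vectors of squared norm at most $E-E_1$, two have squared distance at most $2(E-E_1)(1+1/L)$. By the two-codeword bound applied to $Y''$, each $y'$ therefore lies in at most $L$ of the sets $D_w$. So $\gamma(D_w)\le2L/M$ for at least half of the messages, and (2) gives
$$\varepsilon_1\ge\frac\delta2\,Q\big(\sqrt{E_1}-Q^{-1}(2L/M)\big).$$
For large $M$ we have $Q^{-1}(2L/M)\ge\sqrt{2m}-1$. Also $-\ln Q(x+1)\le(1+1/L)x_+^2/2+O_L(1)$ for all real $x$. The claim now follows from the identity
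$$E\,j(m/E)=\tfrac12\big(\sqrt{E_1}-\sqrt{2m}\big)_+^2+\tfrac14(E-E_1).\qquad∎$$

### A sum-rate bound, uniform in the number of users

For fixed $k$, strong converses are due to Fong and Tan [8] and Han and Yagi [9]. Kosut [10] obtained an $O(\sqrt n)$ remainder for two users. We need the dependence on $k$, which we obtain from a greedy partition of the codebooks.

**Lemma 6.** For each $\varepsilon<1$ there is a constant $A$ such that every code with error probability at most $\varepsilon$ satisfies
$$km\le nC(P)+Ak\Big(1+\sqrt{\frac E{1+P}}\Big),\qquad P=\frac{kE}n .$$

*Proof.* Put $\lambda=1/(2(1+P))$ and $\sigma^2=2/\lambda$.

*The partition.* Partition each user's messages as follows. From the set $U$ of remaining messages, remove a nonempty subset $B$ that maximizes $|B|e^{-\lambda\varrho^2}$. Here $\varrho\le\sqrt E$ is the radius of the smallest ball containing the codewords of $B$. Repeat until no messages remain. Comparing $B$ with $U$ gives
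$$\ln|B|\ge\ln|U|-\lambda(E-\varrho^2).\tag{6}$$

Let $c$ be the centre of this ball, $v$ a unit vector, and $t>0$. The codewords $x$ of $B$ with $\langle x-c,v\rangle\ge t$ satisfy $\|x-c-tv\|^2\le\varrho^2-t^2$. By maximality, they make up a fraction at most $e^{-\lambda t^2}$ of $B$.

Integrating this tail bound gives $\mathbb E\langle x-c,v\rangle^2\le\sigma^2$ for a uniform message in $B$. So the mean codeword of $B$ is within distance $\sigma$ of $c$. Its covariance $K$ satisfies $K\preceq\sigma^2I$ and $\operatorname{tr}K\le E$.

Let $B_i,U_i,\varrho_i,K_i$ and the mean $\bar x_i$ refer to the class containing $W_i$. List the messages in order of removal. The $h$-th from the end has $|U|\ge h$, so
$$\mathbb E\ln\frac M{|U_i|}\le\frac1M\sum_{h=1}^M\ln\frac Mh\le1 .$$
By (6),
$$\sum_i\ln|B_i|\ge km-\lambda\sum_i(E-\varrho_i^2)-V_1,\qquad V_1\ge0,\quad\mathbb EV_1\le k.\tag{7}$$

*The information density.* Condition on all the classes. The vectors $X_i=x_i(W_i)-\bar x_i$ are then independent and centred, with $\|X_i\|\le\varrho_i+\sigma$. Put $S=\sum_iX_i$, and let $q$ be the density of $\mathcal N(\sum_i\bar x_i,(1+P)I)$. Then
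$$\iota=nC(P)+\lambda\big(\|S\|^2+2\langle S,Z\rangle-P\|Z\|^2\big).$$
With $T=\sum_{i\ne i'}\langle X_i,X_{i'}\rangle$, we have
$$\|S\|^2\le\sum_i\varrho_i^2+k(2\sigma\sqrt E+\sigma^2)+T .$$
Moreover,
$$\mathbb ET^2=2\sum_{i\ne i'}\operatorname{tr}(K_iK_{i'})\le2k^2\sigma^2E,\qquad \mathbb E\langle S,Z\rangle^2\le kE,$$
and $P\|Z\|^2$ has mean $kE$ and variance $2nP^2\le k\sigma^2E$. Therefore
$$\iota\le nC(P)-\lambda\sum_i(E-\varrho_i^2)+V_2,\tag{8}$$
where $V_2\ge0$ and $\mathbb EV_2\lesssim\lambda k(\sigma\sqrt E+\sigma^2)\lesssim k\big(1+\sqrt{E/(1+P)}\big)$.

*Conclusion.* Apply (4) conditionally on the classes, with $e^{-a}=(1-\varepsilon)/2$, and average. The terms involving $\varrho_i$ in (7) and (8) cancel, leaving
$$\Pr\big(V_1+V_2\ge km-nC(P)-a\big)\ge(1-\varepsilon)/2 .$$
Markov's inequality completes the proof. ∎

## 3. Proof of Theorem 1 and Corollary 2

Write $\kappa=\ln k$ and $\mu=k/n$, so that $\beta_n=\mu\kappa$. The hypotheses give $\kappa\to\infty$ and $\mu=o(\ln\kappa)$.

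### Elementary estimates

The function $g$ is strictly decreasing, and $g(x)\ge\frac12-\frac x4$. Continuity and the expansions of $g$ at $0$ and $\infty$ give, for fixed $s>1$,
$$\tfrac12-g(P)\asymp\min(1,P),\qquad \frac{g(P)}{g(sP)}-1\asymp\min(1,P).\tag{9}$$
For $0<R<1/2$, put $\Delta=\frac12-R$, and let $\rho_*$ attain the maximum defining $j(R)$. Then
$$\Delta^2/2\le j(R)\le2\Delta^2,\qquad \rho_*\le4\Delta .\tag{10}$$
The lower bound comes from $\rho=\Delta$, and the upper bound from $j(R)\le(\sqrt{1/2}-\sqrt R)^2$. The last inequality follows from $1/(2(1+\rho_*))>R$.

By (9) and (10),
$$\mu\kappa\asymp P_n\min(1,P_n)^2,\qquad\text{and in particular}\quad P_n=O(\kappa^2).\tag{11}$$
Finally, for every fixed $c>0$,
$$\kappa\,g(cP_n)\to\infty.\tag{12}$$
Indeed, this quantity is $\gtrsim\sqrt\kappa$ when $P_n\le\sqrt\kappa$. Otherwise it is $\gtrsim(\ln\kappa)/\mu$, by (11).

### Converse

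Fix $s>1$ and put $R=g(P_n/s^2)$. Suppose that, for infinitely many $n$, some code has error probability at most $\varepsilon$ and $m/E\ge R$. Since $E$ is only an upper bound on the energy, we may increase it so that $m=RE$. Put $P=\mu E$.

By (5), some user has $\varepsilon_i\le A_0/k$. If $M$ were bounded along a subsequence, Lemma 5(a) would give $E\ge\kappa$ eventually. Then $m\ge R\kappa\to\infty$ by (12), a contradiction. So $M\to\infty$, and Lemma 5(b) gives $E\,j(R)\ge(1-o(1))\kappa$. Hence
$$P\,j(R)\ge(1-o(1))\,P_n\,j(g(P_n))\ge(1-o(1))\,P_n\,j(R).$$
Thus $P\ge P':=P_n/s$ for large $n$.

Dividing Lemma 6 by $nP$ gives
$$R\le g(P)+A\Big(\frac\mu P+\sqrt{\frac\mu{P(1+P)}}\Big).$$
The right side decreases in $P$, so we may replace $P$ by $P'$. Since $R=g(P'/s)$, estimate (9) yields
$$C(P')\min(1,P')\lesssim\mu+\sqrt{\mu\min(1,P')} .$$
By (11), this is impossible for large $n$:

- If $P'\le1$, the left side is $\asymp P'^2$ and the right side is $O(P'^2/\sqrt\kappa)$.
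- If $1<P'\le\sqrt\kappa$, the left side is at least $C(1)$ and the right side tends to zero.
- If $P'>\sqrt\kappa$, the left side is at least $\frac14\ln\kappa$ and the right side is $o(\ln\kappa)$.

Therefore $R^*\le g(P_n/s^2)$ for large $n$.

### Achievability

Fix $s>1$ and set
$$R=g(s^2P_n),\qquad M=\lceil\exp(RsP_n/\mu)\rceil,\qquad E=m/R,\qquad P=\mu E,\qquad \Delta=\tfrac12-R .$$
Since $P_n/\mu\ge\kappa$, (12) gives $M\to\infty$. Hence $sP_n\le P\le s^{3/2}P_n$ for large $n$. Using (9), we get
$$E\,j(R)\ge s\kappa,\qquad g(P)\ge(1+3\rho_0)R,\tag{13}$$
where $\rho_0=c\Delta\le1$ for a constant $c>0$.

Draw all codewords independently from $\mathcal N(0,(E/n)I)$, and decode by maximum likelihood. Fix a set of $t$ users and subtract the codewords of the others. Fewer than $M^t$ competitors differ from $W$ exactly on this set. The codeword sum of each is independent of the true sum and has the same law.

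Gallager's random-coding bound [11, §§5.6, 7.4] requires only this pairwise independence. For every $\rho\in[0,1]$, it bounds the probability that one of these competitors is at least as likely as $W$ by
$$M^{\rho t}\exp\Big(-n\rho\,C\Big(\frac{tE}{n(1+\rho)}\Big)\Big).$$
Put $\theta=t/k$. Since $\binom kt\le(e/\theta)^t$ and $g$ is decreasing, the total error probability is at most
$$\sum_{t=1}^k\exp\Big(-t\big[E\psi(\theta)-\ln(e/\theta)\big]\Big),\qquad \psi(\theta)=\max_{0\le\rho\le1}\rho\Big(\frac{g(\theta P)}{1+\rho}-R\Big).\tag{14}$$
We show that the bracket tends to infinity uniformly in $\theta\in[1/k,1]$.

Taking $\rho=\rho_*$ gives $\psi(\theta)\ge j(R)-\Delta\theta P$. Taking $\rho=\rho_0$ and using (13) gives $\psi(\theta)\ge\rho_0^2\,g(\theta P)/4$. By (10) and (13), the latter bound implies
$$E\psi(\theta)\gtrsim\kappa\,g(\theta P).\tag{15}$$
Choose $\delta>0$ with $(1-2\delta)s>1$. There are three cases.

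- If $\theta P\le\delta\Delta$, then $E\psi(\theta)\ge(1-2\delta)E\,j(R)\ge(1-2\delta)s\kappa$, whereas $\ln(e/\theta)\le\kappa+1$.
- If $\delta\Delta<\theta P\le\sqrt\kappa$, then (15) gives $E\psi(\theta)\gtrsim\sqrt\kappa$, whereas $1/\theta\le P/(\delta\Delta)=O(\kappa^2)$.
- If $\theta P>\sqrt\kappa$, then $P\asymp\mu\kappa$, and (15) gives $E\psi(\theta)\gtrsim(\ln\kappa)/(\mu\theta)$. Here $(\ln\kappa)/\mu\to\infty$, whereas $\ln(e/\theta)\le1/\theta$.

So the sum in (14) tends to zero.

To enforce the energy constraint, let $\zeta=4\sqrt{\kappa/n}=4\sqrt{\beta_n/k}$. Send zero in place of any codeword with energy above $(1+\zeta)E$, and keep the same decoder. By (3), this adds at most $2/k$ to the ensemble error probability.

We have $\zeta\to0$, and then $\zeta=o(\min(1,P_n))$ by (11). So (9) gives $R/(1+\zeta)\ge g(s^3P_n)$ for large $n$. Some code in the ensemble therefore shows that $R^*\ge g(s^3P_n)$. As $s>1$ was arbitrary, Theorem 1 follows. ∎

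### Proof of Corollary 2

We have $g(P/s)\le sg(P)$ and $g(sP)\ge g(P)/s$. So Theorem 1 gives $R^*-\Gamma(\beta_n)\to0$ along the indices with $k_n\le n$.

The quantity $R^*$ is nonincreasing in $k$, because surplus users can be fixed at their best messages and subtracted. Along the indices with $k_n>n$, we thus have $R^*\le R^*(n,n,\varepsilon)\to0$, and also $\Gamma(\beta_n)\to0$. Since $\Gamma$ is continuous and decreasing on $[0,\infty]$, part (a) follows.

As $P\to0$, we have $\frac12-g(P)\sim P/4$ and $P\,j(g(P))\sim P^3/32$. As $P\to\infty$, we have $g(P)\sim(\ln P)/(2P)$ and $P\,j(g(P))\sim P/4$. Letting $s\downarrow1$ in Theorem 1 gives (b) and (c). ∎

## 4. Proof of Theorem 3

Put $N=n/k$. Since $k\to\infty$ and $\beta_1<\infty$, we have $N\to\infty$. Identify a message vector $w$ with the set $\{(i,w_i):w_i\ne0\}$. Then $|w|$ is its number of active users, and $|W|/k\to1$ in probability.

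### Converse

Suppose that, along a subsequence, there are codes with error probability at most $\varepsilon$ and $m/E\ge R$, where $R>0$ is fixed. As before, we may assume $m=RE$. Put $P=E/N$ and $r=RP$.

*The single-user constraints.* By (5), some user has a single-user decoder with error probability at most $A_0/\ell$. Its error probability given activity is then at most $A_0/k$. Its false-alarm probability $p_F$ satisfies $(\ell-k)p_F\le A_0$, so
$$p_F\le\frac{1+A_0}{1+\ell-k}.$$
Lemma 5(a) and $m=RE$ force $M\to\infty$. Lemma 5(b) then gives
$$P\,j(R)\ge\beta_1-o(1).\tag{16}$$

At least half of the nonzero messages have error probability at most $2A_0/k$. Their decoding regions have total $\gamma$-measure at most $p_F$, so one of them has measure at most $2p_F/M$. By (2),
$$\sqrt E\ge Q^{-1}\Big(\frac{2(1+A_0)}{M(1+\ell-k)}\Big)+Q^{-1}\Big(\frac{2A_0}k\Big).$$
Dividing by $\sqrt{2N}$ gives
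$$\sqrt{P/2}\ge\sqrt{r+\beta_3}+\sqrt{\beta_1}-o(1).\tag{17}$$

*The sum-rate constraint.* Let $X_i=x_i(W_i)-\mathbb Ex_i(W_i)$, with covariance $K_i$. Put $S=\sum_iX_i$, $K=\sum_iK_i$ and $\Lambda=(I+K)^{-1}$. Then $\operatorname{tr}K\le kE=nP$. Let $q$ be the density of $\mathcal N(\mathbb EY,I+K)$, so that
$$2\iota=\ln\det(I+K)+S^{\mathsf T}\Lambda S+2S^{\mathsf T}\Lambda Z-Z^{\mathsf T}(I-\Lambda)Z .$$
Thus $\mathbb E\iota=\frac12\ln\det(I+K)\le nC(P)$.

The three random terms are uncorrelated, and the last two have variances at most $4n$ and $2n$. Since $\|X_i\|^2\le4E$,
$$\begin{aligned}\operatorname{Var}(S^{\mathsf T}\Lambda S)&=\sum_i\operatorname{Var}(X_i^{\mathsf T}\Lambda X_i)+2\sum_{i\ne i'}\operatorname{tr}(\Lambda K_i\Lambda K_{i'})\\&\le4E\operatorname{tr}(\Lambda K)+2\operatorname{tr}\big((\Lambda K)^2\big)\le(4E+2)n .\end{aligned}$$
Hence $\operatorname{Var}(\iota/n)\le P/k+2/n$. Also $-\ln p(W)\ge|W|(m+\ln(\ell/k))$. Chebyshev's inequality and (4) now give
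$$(1-o(1))(r+\beta_2)\le C(P)+o(1+\sqrt P).\tag{18}$$

Since $r=RP$, (18) shows that $P$ is bounded. Pass to a subsequence on which it converges. By (16)–(18), the limit satisfies (1). The limiting $P$ is positive because $\beta_1+\beta_2>0$. This proves the converse.

### Achievability

Take $(r,P)$ satisfying (1), and increase $P$ slightly so that all three inequalities are strict. Choose positive $u,v,z,\eta$, with $\eta<1$, such that
$$u^2>2(r+\beta_3),\qquad v^2>2\beta_1,\qquad z^2j(r/z^2)>\beta_1,$$
and
$$(1+\eta)\max(u+v,z)<(1-\eta)\sqrt P .\tag{19}$$
Let $M=\lceil e^{Nr}\rceil$ and $E=NP$. Draw the $L=\ell M$ nonzero codewords $x_\nu$ independently from $\mathcal N(0,(E/n)I)$, and write $S(w)=\sum_{\nu\in w}x_\nu$. Below, "with high probability" means with probability tending to one over the code, the messages and the noise.

*Step 1: short sums are nearly orthogonal.* This is the usual restricted-isometry union bound (cf. [12]). There are at most $(2L+1)^{6\delta k}=e^{O(\delta n)}$ signed sums of at most $6\delta k$ distinct codewords. Fix $\delta\in(0,1)$ small enough. By (3), with high probability every such sum $D$ of $t$ terms satisfies
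$$(1-\eta)tE\le\|D\|^2\le(1+\eta)tE .\tag{20}$$
In particular, every codeword has energy at most $(1+\eta)E$.

*Step 2: approximate recovery.* Fix a small $\xi\in(0,\delta/2)$. The decoder first picks any $\tilde w$ with
$$|\tilde w|\le(1+\xi)k,\qquad \|Y-S(\tilde w)\|^2\le(1+\xi)n .$$
With high probability, $W$ qualifies and $|W|\ge(1-\xi)k$. Work on this event. Put $\mathcal A=W\setminus\tilde w$, $\mathcal B=\tilde w\setminus W$ and $\theta=|\mathcal A|/k$. Then $\theta\le1+\xi$ and $|\mathcal B|\le(\theta+2\xi)k$.

There are at most $2^{2k}=e^{o(n)}$ subsets $\mathcal A\subseteq W$. By (3), with high probability all the vectors $y_{\mathcal A}=Z+\sum_{\nu\in\mathcal A}x_\nu$ satisfy
$$\|y_{\mathcal A}\|^2\ge(1-\xi)(1+\theta P)n .$$
Condition on $W$, $Z$ and the transmitted codewords. For fixed $\mathcal B$, the vector $\sum_{\nu\in\mathcal B}x_\nu$ is still rotation invariant. For $\tilde w$ to qualify, this vector must lie within distance $\sqrt{(1+\xi)n}$ of $y_{\mathcal A}$.

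A spherical cap of half-angle $\phi\le\pi/2$ has normalized measure at most $\sin^{n-1}\phi$. So the probability of qualifying is at most
$$\Big(\frac{1+\xi}{(1-\xi)(1+\theta P)}\Big)^{(n-1)/2}.$$
For $\theta\ge\delta$, the number of choices of $\mathcal B$ is at most
$$\Big(\frac{eL}{(\theta+2\xi)k}\Big)^{(\theta+2\xi)k}=\exp\big(n(\theta+2\xi)(r+\beta_2+o(1))\big).$$
By concavity and monotonicity, $C(\theta P)\ge\min(\theta,1)C(P)$. The union bound over all $\mathcal A,\mathcal B$ with $\theta\ge\delta$ is therefore at most
$$\exp\Big(-n\big[\delta\,(C(P)-r-\beta_2)-O(\xi)-o(1)\big]\Big),$$
which tends to zero if $\xi$ is small enough. Hence $|W\triangle\tilde w|\le3\delta k$ with high probability.

*Step 3: every user has a margin.* The variables
$$G_\nu=\frac{\langle Z,x_\nu\rangle}{\|Z\|\sqrt{E/n}}$$
are independent standard normals, independent of $W$. With high probability, all of the following hold.

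1. $G_\nu\le u\sqrt N$ for every codeword of every inactive user.
2. $-G_\nu\le v\sqrt N$ for every $\nu\in W$.
3. $G_{\nu'}-G_\nu\le z\sqrt N$ whenever $\nu\in W$ and $\nu'$ belongs to the same user.

Indeed, the three failure probabilities are at most
$$(\ell-k)Me^{-Nu^2/2},\qquad ke^{-Nv^2/2},\qquad k\exp\Big(-Nz^2\,j\Big(\frac m{Nz^2}\Big)\Big),$$
and each tends to zero. The third uses the classical bound $e^{-E'j(m/E')}$ on the error probability of $M$ orthogonal signals of energy $E'$; see [1, Lemma 3].

Put $h=(1-\eta)E/2$ and $\tau=(1+\eta)(u-v)N\sqrt P/2$. With high probability $\|Z\|\le(1+\eta)\sqrt n$. By (19), the three properties then give, respectively,
$$\langle Z,x_\nu\rangle-h-\tau<0,\qquad -\langle Z,x_\nu\rangle-h+\tau<0,\qquad \langle Z,x_{\nu'}-x_\nu\rangle-2h<0.\tag{21}$$

*Step 4: exact recovery.* Among message vectors with $|w\triangle\tilde w|\le3\delta k$, the decoder maximizes
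$$\Phi(w)=-\tfrac12\|Y-S(w)\|^2-\tau|w| .$$
By Step 2, $W$ is a candidate, and every candidate $w$ has $|w\triangle W|\le6\delta k$. Applying (20) to $S(w)-S(W)$ gives
$$\Phi(w)-\Phi(W)\le\sum_{\nu\in w\setminus W}\big(\langle Z,x_\nu\rangle-h-\tau\big)+\sum_{\nu\in W\setminus w}\big(-\langle Z,x_\nu\rangle-h+\tau\big).$$
Group the terms by user. Each user on which $w$ and $W$ differ contributes one of the three negative quantities in (21). So $W$ is the unique maximizer.

The ensemble error probability thus tends to zero, and (20) holds with high probability. Hence there are deterministic codes with energy at most $(1+\eta)E$ and vanishing error probability. Their rate per unit-energy is at least $r/((1+\eta)P)$. Letting $\eta$ and the initial increase of $P$ tend to zero proves Theorem 3. ∎
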